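\documentclass[fleqn]{article}

\usepackage[a4paper, margin=2.6cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{tikz-cd}
\usepackage[hidelinks]{hyperref}

\swapnumbers
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{example}[definition]{Example}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{remark}[definition]{Remark}
\newtheorem{theorem}[definition]{Theorem}
\renewcommand{\labelenumi}{(\alph{enumi})}

\newcommand{\C}{\mathcal{C}}
\DeclareMathOperator{\Ho}{Ho}
\newcommand{\df}[3]{{#1}\backslash{#2}/{#3}}
\newcommand{\co}[1]{\langle #1 \rangle}
\newcommand{\jn}{\mathrel{\downarrow}}
\newcommand{\dfm}{\mathrel{\triangleleft}}

\title{Necessary and sufficient conditions for the $3$-arrow calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

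\begin{document}

\maketitle

\begin{abstract}
\textsc{Thomas} proved that the localisation of a uni-fractionable category consists of double fractions, and that its commutative squares are detected by $3$-by-$3$ diagrams. We determine exactly when each of these statements holds, for an arbitrary multiplicative set of denominators. Double fractions, with their usual composition rule, form the localisation if and only if a two-sided Ore condition holds and Malcev's quadrangle condition holds up to fraction equality. The $3$-by-$3$ criterion is equivalent to three elementary axioms. Neither result presupposes the 2 out of 3 axiom, the factorisation axiom or weak pushouts and pullbacks. We also show that weak universality can be replaced by a cancellation axiom, which is equivalent to a sharper form of the criterion and holds in every Brown category of cofibrant objects.
\end{abstract}

\section{Introduction}

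Let $\C$ be a category and let $D$ be a set of morphisms, called denominators, which is multiplicative: it contains the identities and is closed under composition. The localisation $\Ho\C$ with respect to $D$ always exists~\cite[ch.~I, sec.~1.1]{GZ}, but its construction by zigzags of unbounded length gives little hold on its morphisms. The classical remedy is the calculus of fractions~\cite[ch.~I, sec.~2]{GZ}. It rests on an Ore condition, which allows one to compose fractions, and on a cancellation condition, which governs their equality.

The weak equivalences of a model category need not satisfy these conditions. \textsc{Dwyer}, \textsc{Hirschhorn}, \textsc{Kan} and \textsc{Smith}~\cite[sec.~36]{DHKS} showed that, given functorial factorisations, one can work instead with \emph{$3$-arrows} $(b,h,a)$, that is, with diagrams
\[X \xleftarrow{\;b\;} \cdot \xrightarrow{\;h\;} \cdot \xleftarrow{\;a\;} V \qquad (a, b \in D).\]
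\textsc{Thomas}~\cite{T} removed the functoriality. He considers \emph{uni-fractionable categories}: $D$ satisfies the 2 out of 3 axiom and has multiplicative subsets $S$ and $T$, such that each denominator factors into an element of $S$ followed by an element of $T$, the elements of $S$ admit weak pushouts lying in $S$, and the elements of $T$ admit weak pullbacks lying in $T$. A $3$-arrow $(p,h,j)$ is \emph{normal} if $p \in T$ and $j \in S$. His main theorem~\cite[th.~5.18]{T} makes two assertions about a uni-fractionable category.
\begin{itemize}
\item[(I)] The classes of $3$-arrows modulo fraction equality, called double fractions, can be composed by an explicit rule, and they form a localisation of $\C$. (These are parts (a) and (b) of the theorem; the definitions are recalled below.)
\item[(II)] A square of $3$-arrows with normal vertical sides commutes in the localisation if and only if it is the boundary of a commutative diagram in $\C$ as follows, whose rows are $3$-arrows and whose columns are normal $3$-arrows. (This is part (c).)
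\end{itemize}
\begin{equation}\label{eq:grid}
\begin{tikzcd}
\cdot & \cdot \ar[l, "b_1"'] \ar[r, "f_1"] & \cdot & \cdot \ar[l, "a_1"'] \\
\cdot \ar[u, "p_1"] \ar[d, "g_1"'] & \cdot \ar[l, "\tilde b_1"'] \ar[r, "\tilde f_1"] \ar[u, "\tilde p_1"] \ar[d, "\tilde g_1"'] & \cdot \ar[u, "\tilde p_2"] \ar[d, "\tilde g_2"'] & \cdot \ar[l, "\tilde a_1"'] \ar[u, "p_2"] \ar[d, "g_2"'] \\
\cdot & \cdot \ar[l, "\tilde b_2"'] \ar[r, "\tilde f_2"] & \cdot & \cdot \ar[l, "\tilde a_2"'] \\
\cdot \ar[u, "i_1"] & \cdot \ar[l, "b_2"'] \ar[r, "f_2"] \ar[u, "\tilde\imath_1"] & \cdot \ar[u, "\tilde\imath_2"] & \cdot \ar[l, "a_2"'] \ar[u, "i_2"]
\end{tikzcd}
\end{equation}
With identities in the outer columns, (II) becomes a criterion for two $3$-arrows to represent the same morphism.

We replace the hypotheses of this theorem by necessary and sufficient ones, assuming only that $D$, $S$ and $T$ are multiplicative. The decisive condition comes from semigroup theory. If $d$ and $e$ are invertible, then
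\[d u = u' e, \quad v u = v' e, \quad d k = u' k' \qquad \text{imply} \qquad v k = v' k'.\]
This is the quadrangle condition of \textsc{Malcev}~\cite{M1}. Theorem~\ref{th:frac} says that (I) holds if and only if the choices in the composition rule can always be made and the quadrangle condition, for denominators $d$ and $e$, holds up to fraction equality. Our main result, theorem~\ref{th:main}, says that (II) is equivalent to three axioms, and that (II) implies (I). Each of the axioms asks for a finite diagram in $\C$ to extend to a larger one. Two of them are of Ore type. The third takes the place of the classical cancellation condition: it is the required conclusion for squares of ordinary morphisms that commute by a single application of the quadrangle condition.

For applications, theorem~\ref{th:can} gives a simpler test. We keep the axioms of a uni-fractionable category, except that Ore completions need not be weakly universal. Then one cancellation axiom is equivalent to a sharpened form of (II), in which the factorisation $b_2 i_1 = \tilde\imath_1 \tilde b_2$ is prescribed. This axiom holds in uni-fractionable categories, and also in all categories of cofibrant or of fibrant objects in the sense of \textsc{Brown}~\cite{B}.

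Some examples delimit these results. If the 2 out of 3 axiom is deleted from the definition of a uni-fractionable category, then (I) can fail. If either half of it is retained, then (I) holds, but (II) can fail. Moreover, the weaker property that $3$-arrows represent all morphisms and that $3$-by-$3$ diagrams detect their equality has no first-order axiomatisation at all.

The closest earlier work is~\cite{T}, from which we take fraction equality, the composition rule and diagram~\eqref{eq:grid}; our proofs do not use its theorems. A sufficient condition of a different kind for describing a localisation by $3$-arrows is the homotopy calculus of fractions of \textsc{Dwyer} and \textsc{Kan}~\cite[sec.~6]{DK}, see also~\cite{LMG}. It requires certain functors between categories of zigzags to be weak homotopy equivalences, and it also controls mapping spaces, which we do not consider. A calculus of ternary fractions for di-exact homological categories, extending one of \textsc{Grandis}, is given in~\cite{CJMR}. One-sided calculi for Brown categories are due to \textsc{Brown}~\cite{B} and \textsc{Thomas}~\cite{T2}. For the embedding of a semigroup in a group, infinitely many conditions are needed in general~\cite{M2}; sufficient conditions extending that of \textsc{Ore} were found by \textsc{Doss}~\cite{Do} and \textsc{Trotter}~\cite{Tr}. Corollary~\ref{cor:faithful} belongs to this line of work.

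\paragraph{Outline}
Section~\ref{sec:prelim} introduces reductions and Malcev pairs. Assertion (I) is characterised in section~\ref{sec:frac}, and assertion (II) in section~\ref{sec:calc}. The cancellation axiom is the subject of section~\ref{sec:can}. Section~\ref{sec:app} contains the applications and the counterexamples.

\subsection*{Conventions and notations}

\begin{itemize}
\item As in~\cite{T}, composition is written from left to right: $fg$ means first $f$, then $g$. References to~\cite{T} follow the numbering of the arXiv version.
\item Categories are small with respect to some Grothendieck universe.
\item Throughout, $\C$ is a category with a multiplicative set of denominators $D$. Whenever $S$ and $T$ occur, they are multiplicative subsets of $D$. Passing to the opposite category interchanges $S$ and $T$.
\item The localisation $\Ho\C$ has the same objects as $\C$. The image of a morphism $f$ in $\Ho\C$ is written $\bar f$.
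\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\subsection*{Double fractions}

The \emph{value} of a $3$-arrow $(b,h,a)$ is the morphism $\bar b^{-1} \bar h \bar a^{-1}$ of $\Ho\C$. We call $h$ its \emph{numerator} and $b$, $a$ its \emph{outer denominators}. Following~\cite[def.~4.4]{T}, \emph{fraction equality} is the equivalence relation $\equiv$ on $3$-arrows generated by
\begin{equation}\label{eq:moves}
(b,h,a) \equiv (cb, ch, a) \quad \text{if } cb \in D, \qquad\qquad (b,h,a) \equiv (b, hc, ac) \quad \text{if } ac \in D.
\end{equation}
Here $c$ need not be a denominator. The class of $(b,h,a)$ is the \emph{double fraction} $\df{b}{h}{a}$; it has a well-defined value. An \emph{expansion} of $(b,h,a)$ is a $3$-arrow $(cb, chc', ac')$ with $c, c' \in D$.

For a double fraction $\varphi = \df{b}{h}{a}$ and suitably composable denominators $s$, $t$, we put $s\backslash\varphi := \df{bs}{h}{a}$ and $\varphi/t := \df{b}{h}{ta}$. These operations respect~\eqref{eq:moves}. For parallel morphisms we write $h \equiv h'$ if $(1,h,1) \equiv (1,h',1)$. Thus $h \equiv h'$ implies $(b,h,a) \equiv (b,h',a)$.

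\subsection*{Reductions}

\begin{definition}[co-$3$-arrow, reduction]
A \emph{co-$3$-arrow} $\co{f,w,g}$ from $X$ to $V$ is a diagram
\[X \xrightarrow{\;f\;} \cdot \xleftarrow{\;w\;} \cdot \xrightarrow{\;g\;} V\]
with $w \in D$. Its \emph{value} is $\bar f \bar w^{-1} \bar g$. A $3$-arrow $(b,h,a)$ from $X$ to $V$ is a \emph{reduction} of $\co{f,w,g}$ if there are denominators $d$, $e$ and morphisms $\tilde f$, $\tilde g$ with
\[w = d e, \qquad \tilde f e = b f, \qquad d \tilde g = g a, \qquad h = \tilde f \tilde g.\]
\[\begin{tikzcd}
\cdot \ar[rr, "\tilde f"] \ar[d, "b"'] & & \cdot \ar[rr, "\tilde g"] \ar[dl, "e"'] & & \cdot \\
X \ar[r, "f"'] & \cdot & & \cdot \ar[ll, "w"] \ar[ul, "d"'] \ar[r, "g"'] & V \ar[u, "a"']
\end{tikzcd}\]
We call $(d,e,\tilde f,\tilde g)$ a \emph{witness} of the reduction.
\end{definition}

In this language, the composition rule of~\cite[th.~5.18(a)]{T} reads
\begin{equation}\label{eq:comp}
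(\df{b_1}{f_1}{a_1})(\df{b_2}{f_2}{a_2}) = \df{b b_1}{h}{a_2 a} \quad \text{for a reduction $(b,h,a)$ of $\co{f_1, b_2 a_1, f_2}$.}
\end{equation}
The following facts are read off from the defining equations.

\begin{remark}\label{rem:red} \
\begin{enumerate}
\item A co-$3$-arrow has the same value as each of its reductions.
\item An expansion of a reduction is a reduction, and the first two entries of a witness can be kept.
\item Let $s, t \in D$. If $(b,h,a)$ is a reduction of $\co{sf,w,gt}$, then $(bs,h,ta)$ is a reduction of $\co{f,w,g}$, with the same witness.
\item Let $(b,h,a)$ be a reduction of a co-$3$-arrow $Z$ with witness $(d,e,\tilde f,\tilde g)$, and let $(b',h',a')$ be a reduction of $\co{\tilde f,1,\tilde g}$ with witness $(d',e',f',g')$. Then $(b'b,h',aa')$ is a reduction of $Z$, with witness $(dd',e'e,f',g')$.
\end{enumerate}
\end{remark}

\subsection*{Malcev pairs}

\begin{definition}[Malcev pair, slide] \
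\begin{enumerate}
\item Two parallel morphisms form a \emph{Malcev pair} if they are, in some order, equal to $vk$ and $v'k'$, where
\begin{equation}\label{eq:malcev}
d u = u' e, \qquad v u = v' e, \qquad d k = u' k'
\end{equation}
for some denominators $d$, $e$ and morphisms $u$, $u'$.
\[\begin{tikzcd}[column sep=large]
 & & \cdot \ar[dr, "u"'] \ar[drr, "k"] & & \\
\cdot \ar[urr, "v"] \ar[drr, "v'"'] & \cdot \ar[ur, "d"'] \ar[dr, "u'"] & & \cdot & \cdot \\
 & & \cdot \ar[ur, "e"] \ar[urr, "k'"'] & &
\end{tikzcd}\]
\item If $w u = u' w'$ with $w, w' \in D$, we say that the co-$3$-arrows $\co{f,w,u'g}$ and $\co{fu,w',g}$ \emph{differ by a slide}. This includes the case of two equal co-$3$-arrows.
\end{enumerate}
\end{definition}

\begin{remark}\label{rem:malcev} \
\begin{enumerate}
\item Every functor that inverts the denominators identifies the members of a Malcev pair.
\item The notion of a Malcev pair is self-dual.
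\item If $dx = dy$ with $d \in D$, then $vx$ and $vy$ form a Malcev pair for every $v$. Dually, if $xe = ye$ with $e \in D$, then so do $xk$ and $yk$ for every $k$.
\item If $(b,h_1,a)$ and $(b,h_2,a)$ are reductions of two co-$3$-arrows that differ by a slide, then $h_1$ and $h_2$ form a Malcev pair.
\end{enumerate}
\end{remark}
\begin{proof}
After inverting $d$ and $e$ we have $vk = v d^{-1} u' k' = v u e^{-1} k' = v'k'$, which is (a). For (b), reverse all arrows and exchange $d$ with $e$, $u$ with $u'$, $v$ with $k'$, and $v'$ with $k$. For (c), take $u = e = 1$, $u' = d$, $v' = v$, $k = x$, $k' = y$. For (d), let $(d_1,e_1,f_1,g_1)$ and $(d_2,e_2,f_2,g_2)$ be witnesses for $\co{f,w,u'g}$ and $\co{fu,w',g}$, respectively. Then
\[d_1 (e_1 u) = (u' d_2) e_2, \qquad f_1 (e_1 u) = f_2 e_2, \qquad d_1 g_1 = (u' d_2) g_2. \qedhere\]
\end{proof}

\subsection*{Uni-fractionable categories}

We name the following conditions for later use. None of them is assumed in sections~\ref{sec:frac} and~\ref{sec:calc}.
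\begin{itemize}
\item[(2\,of\,3)] If two of the morphisms $f$, $g$, $fg$ are denominators, then all three are.
\item[(Fac)] Every denominator has the form $ip$ with $i \in S$ and $p \in T$.
\item[(OC)] If $i \in S$ and a morphism $f$ have the same source, then $i f' = f i'$ for some $i' \in S$ and some $f'$. If $p \in T$ and a morphism $f$ have the same target, then $f' p = p' f$ for some $p' \in T$ and some $f'$.
\item[(WU)] Condition (OC) holds, and its two squares can be chosen to be a weak pushout and a weak pullback, respectively.
\end{itemize}
Here ``weak'' means that induced morphisms exist but need not be unique. By definition~\cite[def.~3.1]{T}, $\C$ is \emph{uni-fractionable} if (2\,of\,3), (Fac) and (WU) hold.

\section{The fraction category}\label{sec:frac}

This section involves only $\C$ and $D$. We consider two self-dual axioms.
\begin{itemize}
\item[(Red)] \emph{Reductions}. Every co-$3$-arrow has a reduction.
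\item[(Quad)] \emph{Quadrangle axiom}. If $h$ and $h'$ form a Malcev pair, then $h \equiv h'$.
\end{itemize}
Axiom (Red) says precisely that the choices required by~\eqref{eq:comp} can always be made. In the next two lemmas we assume (Red) and (Quad).

\begin{lemma}[exchange lemma]\label{lem:exchange}
Let $(b_1, v_1 k, a)$ and $(b_2, v_2 k, a)$ be $3$-arrows. If there are a denominator $e$ and a morphism $f$ with $v_1 e = b_1 f$ and $v_2 e = b_2 f$, then these $3$-arrows are fraction equal.
\end{lemma}
\begin{proof}
We may assume $a = 1$. Choose a reduction $(b, xy, a')$ of $\co{b_1, b_2, v_2 k}$ with witness $(d_0,e_0,x,y)$, so that $b_2 = d_0 e_0$, $x e_0 = b b_1$ and $d_0 y = v_2 k a'$. The equations
\[d_0 (e_0 f) = v_2 e, \qquad x (e_0 f) = (b v_1) e, \qquad d_0 y = v_2 (k a')\]
have the form~\eqref{eq:malcev}. Hence $xy \equiv b v_1 k a'$, and
\begin{align*}
(b_2, v_2 k, 1) & \equiv (d_0 e_0, d_0 y, a') \equiv (e_0, y, a') \equiv (b b_1, x y, a') \\
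& \equiv (b b_1, b v_1 k a', a') \equiv (b_1, v_1 k, 1). \qedhere
\end{align*}
\end{proof}

\begin{lemma}[sliding lemma]\label{lem:slide}
If two co-$3$-arrows differ by a slide, then every reduction of one is fraction equal to every reduction of the other.
\end{lemma}
\begin{proof}
Let $(b,h,a)$ be a reduction of $\co{f,w,g}$, and let $b_0$ be any denominator with the same target as $b$. We claim that $(b,h,a)$ is fraction equal to a reduction of $\co{f,w,g}$ of the form $(c b_0, h', a c')$ with $c, c' \in D$.

Let $(d,e,\tilde f,\tilde g)$ be a witness. Choose a reduction $(c,h',c')$ of $\co{b_0 f, e, \tilde g}$, with witness $(d',e',f',g')$. Then $(dd',e',f',g')$ exhibits $(c b_0, h', a c')$ as a reduction of $\co{f,w,g}$. Since $(\tilde f d') e' = b f$ and $f' e' = (c b_0) f$, lemma~\ref{lem:exchange} gives
\[(b,h,a) \equiv (b, h c', a c') = (b, \tilde f d' g', a c') \equiv (c b_0, f' g', a c'),\]
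which proves the claim.

Now let $(b_1,h_1,a_1)$ and $(b_2,h_2,a_2)$ be reductions as in the lemma. Applying the claim to the second, with $b_0 = b_1$, and expanding the first, we may assume $b_1 = b_2$. The dual claim replaces the second by a fraction equal reduction $(c b_1, h_2', a_1 c')$. We replace the first by its expansion $(c b_1, c h_1 c', a_1 c')$. The numerators now form a Malcev pair by remark~\ref{rem:malcev}(d), so (Quad) applies.
\end{proof}

To obtain the localisation, we let $\C$ act on double fractions, in the manner of \textsc{van der Waerden}'s treatment of free products~\cite{vdW}.

\begin{theorem}\label{th:frac}
The following conditions are equivalent.
\begin{enumerate}
\item Rule~\eqref{eq:comp} applies to all composable $3$-arrows and defines a category structure on the double fractions, and $f \mapsto \df{1}{f}{1}$ makes this category a localisation of $\C$.
\item Axiom (Red) holds, and taking values is a bijection from the double fractions to the morphisms of $\Ho\C$.
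\item Axioms (Red) and (Quad) hold.
\end{enumerate}
\end{theorem}
\begin{proof}
By remark~\ref{rem:malcev}(a), condition (a) implies (c). If (b) holds, we transport the category structure of $\Ho\C$ to the double fractions; it obeys~\eqref{eq:comp} by remark~\ref{rem:red}(a), so (a) holds. It remains to deduce (b) from (c).

By lemma~\ref{lem:slide}, the reductions of $\co{f,w,g}$ determine a single double fraction $[f,w,g]$, which is unchanged by slides. Remark~\ref{rem:red}(c) gives
\begin{equation}\label{eq:outer}
[f,w,g] = s \backslash [sf,w,g] \qquad \text{for } s \in D.
\end{equation}
Fix an object $V$, and let $F(X)$ be the set of double fractions from $X$ to $V$. For $u\colon U \to X$ and a $3$-arrow $(b,h,a)$ from $X$ to $V$, put
\[u \cdot (b,h,a) := [u,b,h]/a \in F(U).\]
In the next two steps, $(q, \tilde u \tilde h, j)$ is a reduction of $\co{u,b,h}$ with witness $(d,e,\tilde u,\tilde h)$. Thus
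\[b = de, \qquad \tilde u e = q u, \qquad d \tilde h = h j, \qquad u \cdot (b,h,a) = \df{q}{\tilde u \tilde h}{aj}.\]

\emph{The action respects fraction equality.} The first move in~\eqref{eq:moves} changes $\co{u,b,h}$ by a slide. For the second, let $ac \in D$. By~\eqref{eq:outer} and two slides,
\[[u,b,hc] = q\backslash[\tilde u e, b, hc] = q\backslash[\tilde u, d, hc] = q\backslash[\tilde u \tilde h, j, c].\]
Choose a reduction $(q', z \tilde c, j')$ of $\co{\tilde u \tilde h, j, c}$ with witness $(d',e',z,\tilde c)$. Then
\[(q', z \tilde c, a c j') = (q', z \tilde c, a d' \tilde c) \equiv (q', z, a d') \equiv (q', z e', a j) = (q', q' \tilde u \tilde h, a j) \equiv (1, \tilde u \tilde h, a j).\]
Therefore $u \cdot (b,hc,ac) = \df{q}{\tilde u \tilde h}{aj} = u \cdot (b,h,a)$.

\emph{The action is functorial.} Identities act trivially, since $(b,h,1)$ is a reduction of $\co{1,b,h}$. Moreover, $(b,h,a) \equiv (de, d \tilde h, aj) \equiv (e, \tilde h, aj)$. So the slide given by $qu = \tilde u e$ yields
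\[v \cdot (u \cdot \df{b}{h}{a}) = [v, q, \tilde u \tilde h]/aj = [vu, e, \tilde h]/aj = (vu) \cdot \df{b}{h}{a}.\]

\emph{A denominator $s$ acts bijectively, with inverse $\varphi \mapsto s\backslash\varphi$.} Indeed, $(b,h,1)$ is a reduction of $\co{s,bs,h}$, with witness $(1,bs,1,h)$, so $s \cdot (s\backslash\varphi) = \varphi$. Equation~\eqref{eq:outer} gives $s\backslash(s \cdot \varphi) = 1 \cdot \varphi = \varphi$.

Consequently $F$ extends to a contravariant functor on $\Ho\C$. By remark~\ref{rem:red}(a), taking values commutes with the action of $\C$, and hence with that of $\Ho\C$. Put $\iota := \df{1}{1}{1} \in F(V)$. For every $\psi\colon X \to V$ in $\Ho\C$, the double fraction $\psi \cdot \iota$ has value $\psi$. Conversely,
\[\bar a^{-1} \cdot \iota = \df{a}{1}{1} = \df{a}{a}{a} = \df{1}{1}{a}, \qquad h \cdot \df{1}{1}{a} = \df{1}{h}{a}, \qquad \bar b^{-1} \cdot \df{1}{h}{a} = \df{b}{h}{a}.\]
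So every double fraction with value $\psi$ equals $\psi \cdot \iota$. This proves (b).
\end{proof}

\begin{corollary}\label{cor:faithful}
Assume (Red). The functor $\C \to \Ho\C$ is faithful if and only if the two members of every Malcev pair are equal.
\end{corollary}
\begin{proof}
Necessity is remark~\ref{rem:malcev}(a). Suppose that the condition holds. Then denominators are monomorphisms and epimorphisms by remark~\ref{rem:malcev}(c). Let $b, cb \in D$ and $cx = cy$. Choose a reduction $(q, \tilde f \tilde g, a)$ of $\co{b, cb, cx}$ with witness $(d,e,\tilde f,\tilde g)$. The equations $de = cb$, $\tilde f e = q b$, $d \tilde g = c (xa)$ have the form~\eqref{eq:malcev}, so $\tilde f \tilde g = q x a$. Likewise $\tilde f \tilde g = q y a$, whence $x = y$. Thus $c$ is an epimorphism. Dually, $c$ is a monomorphism if $a, ac \in D$ for some $a$.

It follows that, for fixed $h$, the property $k = bha$ of a $3$-arrow $(b,k,a)$ is invariant under~\eqref{eq:moves}. If $\bar h = \bar h'$, then $h \equiv h'$ by theorem~\ref{th:frac}, and therefore $h' = h$.
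\end{proof}

In particular, a monoid that satisfies (Red), with all elements as denominators, embeds in a group if and only if it satisfies the quadrangle condition.

\section{\texorpdfstring{The $3$-arrow calculus}{The 3-arrow calculus}}\label{sec:calc}

From now on, multiplicative subsets $S, T \subseteq D$ are given.

\begin{definition}[frame, filling]
A \emph{frame} consists of $3$-arrows $(b_1,f_1,a_1)$ and $(b_2,f_2,a_2)$, its \emph{top} and \emph{bottom}, and normal $3$-arrows $(p_1,g_1,i_1)$ and $(p_2,g_2,i_2)$, its \emph{left} and \emph{right} side, arranged as the boundary of~\eqref{eq:grid}. It \emph{commutes} if their values form a commutative square in $\Ho\C$. A \emph{filling} of the frame is a commutative diagram~\eqref{eq:grid} whose rows are $3$-arrows and whose columns are normal $3$-arrows.
\end{definition}

All arrows pointing left or up in a filling are denominators, so a frame with a filling commutes. Assertion (II) is the converse.

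\begin{definition}[rectifiable category]
We call $\C$ \emph{rectifiable} with respect to $(S,T)$ if the following axioms hold.
\begin{itemize}
\item[(Ore)] \emph{Ore condition for denominators}. If $p \in T$ and $b \in D$ have the same target, then $p' b = b' p$ for some $p' \in T$, $b' \in D$. If $i \in S$ and $a \in D$ have the same source, then $a i' = i a'$ for some $i' \in S$, $a' \in D$.
\item[(NRed)] \emph{Normal reductions}. Every co-$3$-arrow has a normal reduction with a witness $(d,e,\tilde f,\tilde g)$ such that $d \in S$, and a normal reduction with a witness such that $e \in T$.
\item[(Rec)] \emph{Rectification}. If $fg$ and $f'g'$ form a Malcev pair, then $\co{f,1,g}$ and $\co{f',1,g'}$ have a common normal reduction.
\end{itemize}
\end{definition}

These axioms are self-dual, and they refer neither to $\Ho\C$ nor to fraction equality.

\begin{proposition}\label{prop:necessary}
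If every commuting frame has a filling, then $\C$ is rectifiable.
\end{proposition}
\begin{proof}
The frame with top $(b,b,1)$, left side $(p,p,1)$ and identities elsewhere commutes. The upper left square of a filling gives the first half of (Ore). The second half is dual.

Let $\co{f,w,g}$ and $\co{f',w',g'}$ have the same value. The frame with top $(1,f,w)$, right side $(1,g,1)$, left side $(1,f',1)$ and bottom $(w',g',1)$ commutes. In a filling, we have $\tilde b_1 = \tilde p_1$ and $\tilde a_2 = \tilde\imath_2$. Hence $(\tilde p_1, \tilde f_1 \tilde g_2, \tilde\imath_2)$ is a normal reduction of both co-$3$-arrows, with witnesses $(\tilde a_1, \tilde p_2, \tilde f_1, \tilde g_2)$ and $(\tilde\imath_1, \tilde b_2, \tilde g_1, \tilde f_2)$, respectively. Taking the two co-$3$-arrows to be equal gives (NRed). Taking $w$ and $w'$ to be identities gives (Rec), by remark~\ref{rem:malcev}(a).
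\end{proof}

For the converse, we first translate the construction of a filling into a problem about reductions.

\begin{lemma}\label{lem:prepare}
Assume (Ore) and (NRed).
\begin{enumerate}
\item Two parallel normal $3$-arrows have normal expansions with the same outer denominators.
\item Every normal reduction of a co-$3$-arrow has a normal expansion admitting a witness whose second entry lies in $T$. Dually, it has one admitting a witness whose first entry lies in $S$.
\item For every commuting frame there are co-$3$-arrows $Z_1$ and $Z_2$, with equal values and with middle entries $p_2 a_1$ and $b_2 i_1$, that have the following property. If a common normal reduction has a witness $(\tilde a_1, \tilde p_2, \tilde f_1, \tilde g_2)$ for $Z_1$ with $\tilde p_2 \in T$ and a witness $(\tilde\imath_1, \tilde b_2, \tilde g_1, \tilde f_2)$ for $Z_2$ with $\tilde\imath_1 \in S$, then these eight morphisms are part of a filling.
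\end{enumerate}
\end{lemma}
\begin{proof} \
\begin{enumerate}
\item Apply the two halves of (Ore) to the outer denominators, and use that $S$ and $T$ are multiplicative.
\item Let $(p,h,j)$ have the witness $(d,e,f,g)$. Applying (NRed) to $\co{1,e,g}$, we find $e = d'e'$ and $d' g' = g j'$ with $d' \in D$, $e' \in T$, $j' \in S$. Then $(dd', e', f d', g')$ is a witness for $(p, hj', jj')$.
\item By (Ore), there are $p \in T$, $i \in S$ and $a, b \in D$ with $p b_1 = b p_1$ and $a_2 i = i_2 a$. Put
\[Z_1 := \co{p f_1,\, p_2 a_1,\, g_2 a}, \qquad Z_2 := \co{b g_1,\, b_2 i_1,\, f_2 i}.\]
Their values arise from the two composites around the frame by precomposing with the image of $p b_1 = b p_1$ and postcomposing with that of $i_2 a = a_2 i$. So they are equal. Given a common normal reduction $(q,h,j)$ with witnesses as stated, put
\[\tilde p_1 := q p \in T, \qquad \tilde b_1 := q b \in D, \qquad \tilde a_2 := a j \in D, \qquad \tilde\imath_2 := i j \in S.\]
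The upper left and lower right squares of~\eqref{eq:grid} commute by the choice of $p$, $b$, $i$, $a$. The three squares above the diagonal commute because of the first witness, and the three below it because of the second. Both composites in the central square equal $h$. \qedhere
\end{enumerate}
\end{proof}

We write $Z \jn Z'$ if the co-$3$-arrows $Z$ and $Z'$ have a common normal reduction.

\begin{lemma}[confluence lemma]\label{lem:confluence}
Let $\C$ be rectifiable.
\begin{enumerate}
\item Let $(p,h,j)$ and $(p,h',j)$ be normal reductions of $Z$ and $Z'$, with witnesses $(d,e,f,g)$ and $(d',e',f',g')$. If $\co{f,1,g} \jn \co{f',1,g'}$, then $Z \jn Z'$. In particular, $Z \jn Z'$ if $h$ and $h'$ form a Malcev pair.
\item The relation $\jn$ is an equivalence relation.
\item If $Z$ and $Z'$ differ by a slide, then $Z \jn Z'$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) follows from remark~\ref{rem:red}(d) and (Rec).

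The relation $\jn$ is symmetric, and it is reflexive by (NRed). Suppose $Z \jn Z'' \jn Z'$. By lemma~\ref{lem:prepare}(a) and remark~\ref{rem:red}(b), we may take the two common normal reductions in the form $(p,h,j)$ and $(p,h',j)$. Both are reductions of $Z''$, so $h$ and $h'$ form a Malcev pair by remark~\ref{rem:malcev}(d). Now (a) gives $Z \jn Z'$.

For (c), choose normal reductions of $Z$ and $Z'$ with the same outer denominators, and again apply remark~\ref{rem:malcev}(d) and (a).
\end{proof}

\begin{proposition}\label{prop:common}
Let $\C$ be rectifiable. Then (Red) and (Quad) hold, and any two co-$3$-arrows with the same value have a common normal reduction.
\end{proposition}
\begin{proof}
Axiom (Red) is contained in (NRed). If $(b,k,a)$ is a reduction of $\co{1,1,h}$ with witness $(d,e,f,g)$, then
\[(b,k,a) = (fe, fg, a) \equiv (e,g,a) \equiv (de, dg, a) = (1, ha, a) \equiv (1,h,1).\]
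So (Rec) implies (Quad).

For parallel morphisms, write $x \approx y$ if $\co{1,1,x} \jn \co{1,1,y}$. This is an equivalence relation by lemma~\ref{lem:confluence}(b). Since $(1,fg,1)$ is a reduction of both $\co{f,1,g}$ and $\co{1,1,fg}$, we have
\begin{equation}\label{eq:approx}
fg \approx f'g' \quad\Longleftrightarrow\quad \co{f,1,g} \jn \co{f',1,g'}.
\end{equation}
In particular, $\approx$ is self-dual. We show in three steps that it is equality in $\Ho\C$.

\emph{Step 1. If $x \approx y$, then $\co{u,b,x} \jn \co{u,b,y}$ whenever these co-$3$-arrows are defined.} Let $(p,h,j)$ be a common normal reduction of $\co{1,1,x}$ and $\co{1,1,y}$, with witness $(d,e,f,g)$ for the former. Two slides give
\[\co{u,b,xj} = \co{u,deb,dg} \jn \co{u,eb,g} \jn \co{u,feb,fg} = \co{u,pb,h}.\]
In the same way, $\co{u,b,yj} \jn \co{u,pb,h}$. Thus $\co{u,b,xj} \jn \co{u,b,yj}$. As $j \in S$, remark~\ref{rem:red}(c) gives the claim.

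\emph{Step 2. If $b, cb \in D$, then $x \approx y$ is equivalent to $cx \approx cy$.} If $x \approx y$, then $\co{c,1,x} \jn \co{c,1,y}$ by step~1, so $cx \approx cy$ by~\eqref{eq:approx}. If $cx \approx cy$, then step~1 and four slides give
\[\co{1,1,x} \jn \co{b,b,x} \jn \co{b,cb,cx} \jn \co{b,cb,cy} \jn \co{b,b,y} \jn \co{1,1,y}.\]

\emph{Step 3. If $\bar h = \bar h'$, then $h' \approx h$.} By step~2 and its dual, the property $k \approx bha$ of a $3$-arrow $(b,k,a)$ is invariant under~\eqref{eq:moves}. It holds for $(1,h,1)$. By theorem~\ref{th:frac} we have $h \equiv h'$, so it holds for $(1,h',1)$.

Finally, let $Z$ and $Z'$ have the same value. Choose normal reductions $(p,h,j)$ and $(p,h',j)$ with the same outer denominators. Then $\bar h = \bar h'$, so $h \approx h'$. By~\eqref{eq:approx} and lemma~\ref{lem:confluence}(a), we get $Z \jn Z'$.
\end{proof}

We can now collect our main result.

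\begin{theorem}\label{th:main}
Let $\C$ be a category, let $D$ be a multiplicative set of morphisms in $\C$, and let $S$ and $T$ be multiplicative subsets of $D$. The following conditions are equivalent.
\begin{enumerate}
\item A frame commutes in $\Ho\C$ if and only if it has a filling~\eqref{eq:grid}.
\item The axioms (Ore), (NRed) and (Rec) hold.
\end{enumerate}
If they are satisfied, then the double fractions, composed by~\eqref{eq:comp}, form a localisation of $\C$, and each double fraction has a normal representative.
\end{theorem}
\begin{proof}
Proposition~\ref{prop:necessary} shows that (a) implies (b). Assume (b) and consider a commuting frame. The co-$3$-arrows $Z_1$ and $Z_2$ of lemma~\ref{lem:prepare}(c) have a common normal reduction by proposition~\ref{prop:common}. We expand it twice, using both statements of lemma~\ref{lem:prepare}(b). By remark~\ref{rem:red}(b), it then has witnesses as required in lemma~\ref{lem:prepare}(c), so the frame has a filling.

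The double fractions form a localisation by proposition~\ref{prop:common} and theorem~\ref{th:frac}. Given a $3$-arrow $(b,h,a)$, choose a normal reduction $(p,h',j)$ of $\co{1,b,h}$ and a normal reduction $(p',h'',j')$ of $\co{h',aj,1}$. Then $(p'p,h'',j')$ is normal and has the same value as $(b,h,a)$.
\end{proof}

The theorem also determines the largest possible class of normal $3$-arrows. Let $T_{\max}$ be the union of all subsets of $D$ that satisfy the first half of (Ore) in the place of $T$, and define $S_{\max}$ dually. Both sets depend only on $\C$ and $D$.

\begin{corollary}
The sets $S_{\max}$ and $T_{\max}$ are multiplicative. If (II) holds for some pair $(S,T)$, then $S \subseteq S_{\max}$, $T \subseteq T_{\max}$, and (II) holds for $(S_{\max}, T_{\max})$.
\end{corollary}
\begin{proof}
Each half of (Ore) passes to unions and, by pasting squares, to multiplicative closures. The axioms (NRed) and (Rec) remain true when $S$ and $T$ are enlarged. Now apply theorem~\ref{th:main} in both directions.
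\end{proof}

\section{A cancellation axiom}\label{sec:can}

Throughout this section we assume (2\,of\,3), (Fac) and (OC). Then (Ore) follows from (OC) and (2\,of\,3). Moreover, by (OC), every factorisation $w = ip$ with $i \in S$, $p \in T$ extends to a witness $(i,p,\tilde f,\tilde g)$ of a normal reduction of $\co{f,w,g}$. So (NRed) holds as well.

\begin{definition}[deformation]
Let $h$ be parallel to a composite $fg$. We call $h$ a \emph{deformation} of $(f,g)$, written $h \dfm (f,g)$, if $(p, phj, j)$ is a reduction of $\co{f,1,g}$ for some $p \in T$, $j \in S$. Explicitly, this asks for denominators $d$, $e$ and morphisms $\tilde f$, $\tilde g$ with
\begin{equation}\label{eq:deform}
de = 1, \qquad \tilde f e = p f, \qquad d \tilde g = g j, \qquad \tilde f \tilde g = p h j.
\end{equation}
\end{definition}

For $f = 1$ this is a kind of left homotopy, and for $g = 1$ a kind of right homotopy. Our substitute for (WU) is the following self-dual axiom.
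\begin{itemize}
\item[(Can)] \emph{Cancellation up to deformation}. If $ih = ifg$ for some $i \in S$, or $hp = fgp$ for some $p \in T$, then $h \dfm (f,g)$.
\end{itemize}

\begin{lemma}\label{lem:deform}
Assume (Can).
\begin{enumerate}
\item If $phj \dfm (pf, gj)$ with $p \in T$, $j \in S$, then $h \dfm (f,g)$.
\item If $h \dfm (f,g)$, then $uhv \dfm (uf, gv)$ for all composable $u$ and $v$.
\item If $wh = wfg$ or $hw = fgw$ for some $w \in D$, then $h \dfm (f,g)$.
\item We have $h \dfm (f,g)$ if and only if $h \dfm (1,fg)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) is a case of remark~\ref{rem:red}(c). For (b), start from~\eqref{eq:deform} and use (OC) to write $p'u = u'p$ and $jv' = vj'$ with $p' \in T$, $j' \in S$. Then $(d, e, u' \tilde f, \tilde g v')$ exhibits $(p', p'uhvj', j')$ as a reduction of $\co{uf,1,gv}$. For (c), write $w = ip$ as in (Fac). Axiom (Can) gives $ph \dfm (pf,g)$ in the first case and $hi \dfm (f,gi)$ in the second, and (a) applies.

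For (d), suppose first that~\eqref{eq:deform} holds. From $\tilde f e = p (fd) e$ we get $\tilde f \dfm (p, fd)$ by (c). Composing with $\tilde g$ gives $phj \dfm (p, fgj)$ by (b), and so $h \dfm (1,fg)$ by (a). Conversely, suppose $de = 1$, $\tilde f e = p$, $d \tilde g = fgj$ and $\tilde f \tilde g = phj$. From $d \tilde g = d (ef)(gj)$ we get $\tilde g \dfm (ef, gj)$. Composing with $\tilde f$ gives $phj \dfm (pf, gj)$, and so $h \dfm (f,g)$.
\end{proof}

Under (Can), we write $h \simeq h'$ if $h \dfm (f,g)$ for one, and hence for every, factorisation $h' = fg$. This relation is self-dual.

\begin{lemma}\label{lem:congruence}
Assume (Can). Then $\simeq$ is a congruence on $\C$, denominators can be cancelled on either side modulo $\simeq$, and the members of every Malcev pair are congruent.
\end{lemma}
\begin{proof}
The relation is reflexive. By lemma~\ref{lem:deform} it is compatible with composition, and each of the conditions
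\[phj \simeq ph'j \quad (p \in T,\ j \in S), \qquad\quad wh = wh' \quad (w \in D), \qquad\quad hw = h'w \quad (w \in D)\]
implies $h \simeq h'$. We use these facts without further comment.

Let $h \simeq h'$, say $de = 1$, $\tilde f e = p$, $d \tilde g = h'j$ and $\tilde f \tilde g = phj$. From $(pd) e = \tilde f e$ we get $pd \simeq \tilde f$, so $ph'j = p d \tilde g \simeq \tilde f \tilde g = phj$. This proves symmetry. If moreover $h'' \simeq h$, then $ph''j \simeq \tilde f \tilde g$, that is, $ph''j \dfm (\tilde f, \tilde g)$. Remark~\ref{rem:red}(d) gives $h'' \dfm (1,h')$. This proves transitivity.

Next let $wh \simeq wh'$ with $w \in D$. Then $wh \dfm (w,h')$, say
\[de = 1, \qquad \tilde f e = pw, \qquad d \tilde g = h'j, \qquad \tilde f \tilde g = pwhj = \tilde f (ehj).\]
By (2\,of\,3), $\tilde f$ is a denominator. Hence $ehj \simeq \tilde g$, and $hj = dehj \simeq d \tilde g = h'j$. So $h \simeq h'$. Cancellation on the other side is dual.

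Finally, assume the equations~\eqref{eq:malcev}. By (Fac) and (OC) we can write
\[e = iq, \qquad i k'' = k' j, \qquad t u = u'' q \qquad\quad (i, j \in S,\ \ q, t \in T).\]
Consider any morphisms $x$, $x'$ with $xu = x'e$, and choose $t' \in T$ and $\tilde x$ with $t' x = \tilde x t$. Then $\tilde x u'' q = t' x u = t' x' i q$, so $\tilde x u'' \simeq t' x' i$. Therefore
\[\tilde x (u'' k'') \simeq t' x' k' j, \qquad \tilde x (t k j) = t' x k j.\]
For $(x,x') = (d,u')$, the right-hand sides are equal and $\tilde x$ is a denominator by (2\,of\,3). Cancelling it gives $u''k'' \simeq tkj$. For $(x,x') = (v,v')$, we then obtain $t'v'k'j \simeq t'vkj$, and so $v'k' \simeq vk$.
\end{proof}

\begin{theorem}\label{th:can}
Assume (2\,of\,3), (Fac) and (OC). The following conditions are equivalent, and they imply that $\C$ is rectifiable.
\begin{enumerate}
\item Axiom (Can) holds.
\item For all $f$, $g$, $h$, we have $\bar h = \bar f \bar g$ if and only if $h \dfm (f,g)$.
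\item Given a commuting frame, every factorisation $b_2 i_1 = \tilde\imath_1 \tilde b_2$ with $\tilde\imath_1 \in S$ and $\tilde b_2 \in T$ is part of a filling.
\end{enumerate}
\end{theorem}
\begin{proof}
Assume (a). If $fg$ and $f'g'$ form a Malcev pair, then $fg \dfm (f',g')$ by lemma~\ref{lem:congruence}. So some normal $3$-arrow $(p, pfgj, j)$ is a reduction of $\co{f',1,g'}$. It is also a reduction of $\co{f,1,g}$, being an expansion of $(1,fg,1)$. Thus $\C$ is rectifiable.

Now let $\bar h = \bar h'$. By proposition~\ref{prop:common}, $\co{1,1,h}$ and $\co{1,1,h'}$ have a common normal reduction $(p,k,j)$. By remark~\ref{rem:malcev}(d), $k$ forms a Malcev pair with $phj$ and also with $ph'j$. Lemma~\ref{lem:congruence} gives $h \simeq h'$. This is one implication in (b), and the other is remark~\ref{rem:red}(a).

Assume (b), and let $Z_1$, $Z_2$ be as in lemma~\ref{lem:prepare}(c). By (OC), $Z_2$ has a normal reduction $(p,h,j)$ with a witness beginning with $\tilde\imath_1$, $\tilde b_2$. After expanding, we may assume that $Z_1$ has a reduction $(p,fg,j)$ with witness $(d,e,f,g)$. Then $\bar h = \bar f \bar g$, so $h \dfm (f,g)$. By remark~\ref{rem:red}(d), a normal expansion of $(p,h,j)$ is a reduction of $Z_1$. Parts (b) and (c) of lemma~\ref{lem:prepare} now give the filling required in (c).

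Assume (c). Either hypothesis of (Can) implies that the frame with top $(1,f,1)$, right side $(1,g,1)$, left side $(1,1,1)$ and bottom $(1,h,1)$ commutes. In a filling with $\tilde\imath_1 = \tilde b_2 = 1$, we have $\tilde g_1 = \tilde p_1$ and $\tilde f_2 = h \tilde\imath_2$. So $(\tilde a_1, \tilde p_2, \tilde f_1, \tilde g_2)$ exhibits $(\tilde p_1, \tilde p_1 h \tilde\imath_2, \tilde\imath_2)$ as a reduction of $\co{f,1,g}$. This proves (a).
\end{proof}

By duality, one may prescribe the factorisation $p_2 a_1 = \tilde a_1 \tilde p_2$ in the upper right corner instead.

\section{Applications and counterexamples}\label{sec:app}

\subsection*{Uni-fractionable categories and Brown categories}

\begin{example}\label{ex:uni}
Every uni-fractionable category satisfies (Can). So we recover \cite[th.~5.18]{T}, in the sharper form of theorem~\ref{th:can}(c).
\end{example}
\begin{proof}
Let $ih = ifg$ with $i \in S$. Choose a weak pushout $i \tilde f = (if) d$ with $d \in S$. The cocones $(f,1)$ and $(h,g)$ induce morphisms $e$ and $\tilde g$ with $\tilde f e = f$, $de = 1$, $\tilde f \tilde g = h$, $d \tilde g = g$. By (2\,of\,3), $e$ is a denominator, so $h \dfm (f,g)$. The other half of (Can) is dual.
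\end{proof}

Let $\C$ be a category of cofibrant objects, in the sense dual to~\cite[sec.~1]{B}. We need the following of its properties. It has finite coproducts. Cofibrations and weak equivalences are multiplicative, and the latter satisfy (2\,of\,3). Pushouts of cofibrations exist and are cofibrations, and those of acyclic cofibrations are acyclic. By \textsc{Brown}'s factorisation lemma, every morphism is a cofibration followed by a weak equivalence that has a section.

\begin{example}
In a category of cofibrant objects, let $D$ consist of the weak equivalences, $S$ of the acyclic cofibrations, and $T$ of the weak equivalences that have a section. Then (Fac), (OC) and (Can) hold. So the conclusions of theorems~\ref{th:main} and~\ref{th:can} hold, and dually for categories of fibrant objects.
\end{example}
\begin{proof}
The factorisation lemma and (2\,of\,3) give (Fac). Pushouts give one half of (OC). For the other half, if $sp = 1$, take $p' = 1$ and $f' = fs$. The first half of (Can) follows as in example~\ref{ex:uni}.

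Let $f\colon X \to Y$, $g\colon Y \to V$ and $hp = fgp$ with $p \in T$. Factor $(1,f)\colon Y \amalg X \to Y$ as a cofibration $(d,\tilde f)\colon Y \amalg X \to Y'$ followed by a weak equivalence $e$. Then $de = 1$, $\tilde f e = f$ and $d \in D$. Pushing out $(d,\tilde f)$ along $(g,h)$ gives a cofibration $c\colon V \to Q$ and a morphism $m\colon Y' \to Q$ with $dm = gc$ and $\tilde f m = hc$. The cocone $(egp, p)$ induces $n$ with $cn = p$. Factor $n$ as a cofibration $c'$ followed by a weak equivalence. Then $j := cc'$ lies in $S$ by (2\,of\,3), and $\tilde g := mc'$ satisfies $d \tilde g = gj$ and $\tilde f \tilde g = hj$. So $h \dfm (f,g)$.
\end{proof}

Axiom (WU) fails here in general. In finite simplicial sets, the fold map $\Delta^1 \vee \Delta^1 \to \Delta^1$ lies in $T$ and has a fibre consisting of two points. A weak pullback along the corresponding vertex maps onto this fibre, so it is disconnected.

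The example applies to the cofibrant objects, and dually to the fibrant objects, of every derivable category in the sense of \textsc{Cisinski}~\cite[sec.~2.25]{C}. For the whole derivable category, \cite[ex.~7.3]{T} imposes further hypotheses. Some such hypothesis is needed.

\begin{example}
Consider the poset generated by
\[0 < x < a < t < 1, \qquad 0 < q < b < y < 1, \qquad q < a, \qquad b < t.\]
Let $\lambda$ be the monotone map onto a four-element chain with fibres $\{0\}$, $\{x,q,a\}$, $\{b,t,y\}$, $\{1\}$. Take as weak equivalences the morphisms within a fibre, as cofibrations the morphisms between objects other than $y$, and as fibrations those between objects other than $x$. The objects other than $y$ are closed under joins, and $\lambda$ preserves these joins. Every morphism from such an object to $y$ factors through the weak equivalence $b \to y$. The dual statements hold too, so this is a derivable category. The zigzag $x \to a \leftarrow q \to y$ defines a morphism in its localisation, but there is no $3$-arrow from $x$ to $y$.
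\end{example}

The next example is rectifiable, but is not uni-fractionable for any choice of $S$ and $T$.

\begin{example}
Order $\mathbb{Z} \times \{0,1\}$ by $(m,\alpha) < (n,\beta)$ if and only if $m < n$, and let all morphisms be denominators. With $S = T = D$, the hypotheses of theorem~\ref{th:can} and (Can) hold, since the poset is directed in both directions. The morphism $(0,0) \to (1,0)$ has only trivial factorisations, so in a uni-fractionable structure it would lie in $S$ or in $T$. But it has no weak pushout along $(0,0) \to (1,1)$, and no weak pullback along $(0,1) \to (1,0)$.
\end{example}

\subsection*{Omitting weak universality}

The axioms (2\,of\,3), (Fac) and (OC) alone do not imply (I). In their presence, the properties (I), (II) and (Can) are strictly increasing in strength.

\begin{example}
Let $\C$ be generated by $x, y\colon 0 \to 1$, $p\colon 1 \to 2$ and $k\colon 1 \to 3$, subject to $xp = yp$. Let $S$ consist of the identities, and let $D = T = S \cup \{p\}$. Then (2\,of\,3), (Fac) and (OC) hold. The morphisms $xk \neq yk$ form a Malcev pair. They are not fraction equal, as the only denominators with target $0$ or source $3$ are identities. So (I) fails.
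\end{example}

\begin{example}\label{ex:interval}
Let $I \subseteq \mathbb{Z}$ be a non-empty interval. The category $\C_I$ has two objects $A$ and $A^*$ for each non-empty finite set $A$. The morphisms $A \to B$, and also the morphisms $B^* \to A^*$, are the maps from $A$ to $B$; these are the denominators. The morphisms $A \to B^*$ are the maps $A \times B \to I$ whose image has diameter at most $1$. There are no morphisms $A^* \to B$, and composition is by substitution. Let $S$ and $T$ consist of the split monomorphisms and the split epimorphisms, respectively. Then (2\,of\,3), (Fac), (OC) and (I) hold. For $I = \mathbb{Z}$, assertion (II) fails. For $I = \{-1,0,1\}$, assertion (II) holds but (Can) fails.
\end{example}
\begin{proof}
The category is self-dual. Axiom (2\,of\,3) is clear, (OC) follows from the splittings, and (Fac) from $A \to A \amalg B \to B$. Parallel maps of sets are fraction equal, since they are coequalised by the map to a point, and dually for starred objects. Let $h, h'\colon A \to B^*$ be such that the union of their images has diameter at most $1$. Then $(1,h,1)$ and $(1,h',1)$ are both fraction equal to $(\nabla, (h,h'), 1)$, where $\nabla\colon A \amalg A \to A$ is the fold map. Passing through constant maps, we see that any two parallel morphisms are fraction equal. So (Quad) holds, and with it (I).

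Let $I = \mathbb{Z}$, and consider the commuting frame with identities at the sides, whose top and bottom are given by the constant maps $0, 3\colon A \to B^*$. In a filling, the numerators of consecutive rows would have intersecting images. This is impossible, since $\tilde f_1$ would take values in $[-1,1]$ and $\tilde f_2$ in $[2,4]$.

Let $I = \{-1,0,1\}$. For objects $X$, $V$ admitting a morphism $X \to V$, fix one such morphism $o$, taking the constant map $0$ if $X$ is unstarred and $V$ is starred. Let $f\colon X \to Y$ and $g\colon Y \to V$. If $Y$ is unstarred, let $d$ and $\tilde f$ be the inclusions of $Y$ and $X$ into $Y \amalg X$, and put $e := (1,f)$, $\tilde g := (g,o)$. This exhibits $(1,o,1)$ as a reduction of $\co{f,1,g}$. The case of a starred $Y$ is dual. So (Rec) holds, and with it (II). The constant maps $1$ and $-1$ are equal in $\Ho\C_I$. But neither is a deformation of the other, since the image of $\tilde g$ in~\eqref{eq:deform}, for $f$ an identity, would contain both numbers. By theorem~\ref{th:can}, (Can) fails.
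\end{proof}

\subsection*{Omitting the 2 out of 3 axiom}

\begin{proposition}
Assume (Fac) and (WU). Suppose that $d, de \in D$ implies $e \in D$, or, dually, that $e, de \in D$ implies $d \in D$. Then (I) holds, but (II) need not hold.
\end{proposition}
\begin{proof}
We treat the first case. Axiom (Red) follows from (Fac) and (OC). To prove (Quad), assume~\eqref{eq:malcev}. Write $d = ip$ and $p'v = \tilde v p$ with $i \in S$ and $p, p' \in T$. Replacing $d$, $u$, $k$, $v$, $v'$ by $i$, $pu$, $pk$, $\tilde v$, $p'v'$ preserves~\eqref{eq:malcev} and replaces $vk$, $v'k'$ by $p'vk$, $p'v'k'$. Since $p'h \equiv p'h'$ implies $h \equiv h'$, we may assume $d \in S$.

Choose a weak pushout $d u'' = u' d'$ with $d' \in S$. There are morphisms $n$ and $m$ with $u''n = u$, $d'n = e$, $u''m = k$, $d'm = k'$. By hypothesis, $n \in D$. The morphisms $x_0 := v u''$ and $x_1 := v' d'$ satisfy $x_0 n = x_1 n$, $x_0 m = vk$ and $x_1 m = v'k'$. Write $n = i'q$ and $i'm' = mj$ with $i', j \in S$, $q \in T$, and choose a weak pullback $yq = r (x_0 n)$ with $r \in T$. For $l \in \{0,1\}$, there is $s_l$ with $s_l r = 1$ and $s_l y = x_l i'$. Hence
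\[(r, ym', j) \equiv (1, x_l m j, j) \equiv (1, x_l m, 1)\]
for both values of $l$. So (Quad) holds, and theorem~\ref{th:frac} gives (I).

For the last claim, take the category $\C_{\mathbb{Z}}$ of example~\ref{ex:interval}. Let $S$ consist of the identities, and let $D = T$ consist of the identities and the surjections between unstarred objects. The hypotheses hold, with pullbacks of sets in (WU). The constant maps $0$ and $3$ are still fraction equal, as $\nabla$ is surjective, and their frame still has no filling.
\end{proof}

\begin{example}
The axioms (Fac) and (WU) alone do not imply (I), even if the squares in (WU) are pushouts and pullbacks.
\end{example}
\begin{proof}
Let $\C$ be the category of finite-dimensional representations, over a field, of the linearly oriented quiver of type $A_4$. Write $[m,n]$ for the uniserial module with composition factors $m, \dots, n$ from top to socle. The modules $[m,4]$ are projective, the modules $[1,n]$ are injective, and $\operatorname{Ext}^2$ vanishes. Put $U := [1,2]$ and $P := [3,4]$. Let $S$ consist of the monomorphisms with cokernel $U^r$ and $T$ of the epimorphisms with kernel $P^r$, for $r \geq 0$. These sets are multiplicative and stable under pushouts and pullbacks, respectively.

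Let $D := \{ip \mid i \in S,\ p \in T\}$. If $p \in T$ is followed by $i \in S$, then the extension given by $i$ lifts along $p$, as $\operatorname{Ext}^2 = 0$. This shows $pi \in D$. So $D$ is multiplicative, and (Fac) and (WU) hold.

Put $E := [1,4]$, $X := [2,4]$, $V := [1,3]$, and let $h \neq 0$ be the composite of the inclusion $X \to E$ and the projection $E \to V$. Since $0 \to U$ is a denominator, the identity and the zero endomorphism of $U$ agree in $\Ho\C$. Since $E \to U$ is a denominator, the same holds for $E$. Hence $\bar h = \bar 0$.

Neither $X$ nor $P$ has the composition factor $1$, so every denominator $b$ with target $X$ lies in $T$. It has a section $\sigma_b$ because $X$ is projective, and this section is unique because $\operatorname{Hom}(X,P) = 0$. Dually, every denominator $a$ with source $V$ has a unique retraction $\rho_a$. By uniqueness, the morphism $\sigma_b k \rho_a$ attached to a $3$-arrow $(b,k,a)$ from $X$ to $V$ is invariant under~\eqref{eq:moves}. So $h \not\equiv 0$, and (I) fails.
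\end{proof}

\subsection*{The equality criterion alone}

Say that $\C$ has a \emph{weak $3$-arrow calculus} if two conditions hold. First, every morphism of $\Ho\C$ is the value of a $3$-arrow. Second, any two $3$-arrows with the same value are the top and bottom rows of a commutative diagram~\eqref{eq:grid} whose rows are $3$-arrows, whose outer columns consist of identities, and whose vertical arrows are denominators. This is the conclusion of~\cite[sec.~36.3]{DHKS}. It follows from theorem~\ref{th:main} when (2\,of\,3) holds, but it has no characterisation of the same kind.

\begin{proposition}
There is no set of first-order sentences, in the language of categories with a predicate for denominators, whose models are the categories with a weak $3$-arrow calculus. This remains so among the categories satisfying (2\,of\,3).
\end{proposition}
\begin{proof}
Let $F$ be a poset with a chosen maximal element $m$. Let $P(F)$ be the poset obtained from the product poset $F \times \{0 < 1\}$ by adding elements $X$ and $V$ with
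\[X < (x,1) \ \text{ and } \ (x,0) < V \quad \text{for all } x \in F, \qquad\quad X < (m,0), \qquad\quad X < V.\]
The denominators are the identities and the morphisms $(x,0) \to (x,1)$; they satisfy (2\,of\,3). A functor on $P(F)$ that inverts them amounts to a diagram of shape $F$ with a cone and a cocone. So $\Ho P(F)$ is equivalent to the category obtained from $F$ by adding $X$ and $V$, one morphism $X \to x$ and one morphism $x \to V$ for each $x \in F$, and one morphism $X \to V$ for each connected component of $F$. There is only one $3$-arrow from $X$ to $V$. Hence there is no weak $3$-arrow calculus if $F$ is disconnected.

Let $F$ be connected. For an object $Y$, let $Y_-$ and $Y_+$ be the least and the greatest object joined to $Y$ by a denominator. There is at most one morphism $Y \to Y'$ in $\Ho P(F)$, and it exists exactly if $Y_- \leq Y'_+$. So it is the value of a $3$-arrow. Two $3$-arrows from $Y$ to $Y'$, with inner objects $(A,B)$ and $(A',B')$, fit into a diagram as required: take $(Y_-,B)$ and $(A',Y'_+)$ as the inner objects of the second and third rows. So $P(F)$ has a weak $3$-arrow calculus.

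Now let $F_n$ be the connected poset $m = x_0 > x_1 < x_2 > \dots < x_{2n}$. A non-principal ultraproduct of the $P(F_n)$ is $P(F_\infty)$, where $F_\infty$ is the ultraproduct of the $F_n$. The poset $F_\infty$ is disconnected, since no finite zigzag joins $m$ to the class of $(x_{2n})_n$. So $P(F_\infty)$ has no weak $3$-arrow calculus. By the theorem of \textsc{\L o\'s}, it satisfies every first-order sentence that holds in all the $P(F_n)$.
\end{proof}

\end{document}
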